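# Sharp Morrey conditions for weighted Strichartz estimates and higher-order Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove weighted $L^2$ Strichartz estimates and global well-posedness for $i\partial_tu+(-\Delta)^{a/2}u+Vu=F$, with $V$ in a space-time Morrey class. We determine the exact range of the estimates, endpoints included, whenever the Morrey exponent satisfies $p>\max\{1,\frac{n^2+n+2}{2n+4}\}$. Up to one endpoint, we determine it for $p\ge p_n$, where $p_n=n/\sqrt8+O(1)$. For every $1<p<n/2$ the estimates hold strictly beyond the previously known range. This disproves a conjecture of Koh and Seo in all dimensions $n\ge3$.

## 1. Introduction

Let $n\ge1$, $a>1$ and $U(t)=e^{it(-\Delta)^{a/2}}$. We study
$$i\partial_tu+(-\Delta)^{a/2}u+V(x,t)u=F,\qquad u(\cdot,0)=u_0,\qquad (x,t)\in\mathbb R^{n+1}.\tag{1.1}$$
Throughout,
$$1<p<\infty,\quad 0<\alpha\le \frac np,\quad 0\le\beta\le \frac1p,\qquad \sigma=\alpha+\beta,\qquad 2s=\alpha+a\beta-a .$$
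Let $\mathfrak M$ be the class of functions with
$$[w]=\sup_{0<l\le r^a}\ \sup_{Q,I}\ r^\alpha l^\beta\Big(\frac1{r^nl}\int_{Q\times I}|w|^p\Big)^{1/p}<\infty ,$$
where $Q\subset\mathbb R^n$ is a cube of side $r$ and $I$ is an interval of length $l$. This definition covers three familiar classes.

- Dropping the restriction $l\le r^a$ gives the norm of the class $\mathfrak L^{\alpha,\beta,p}$ of [KS1]. Thus $\mathfrak L^{\alpha,\beta,p}\subset\mathfrak M$.
- For $\beta=1/p$, $\mathfrak M$ is the $a$-parabolic Morrey class $\mathfrak L_a^{2s+a,p}$ of [BBCRV, KS3]. Here $\sigma=2s+a-(a-1)/p$.
- For $\beta=0$, $\mathfrak M=L^\infty_t\mathcal L_x^{\alpha,p}$, where $\|g\|_{\mathcal L^{\alpha,p}}=\sup_Q r^\alpha(|Q|^{-1}\int_Q|g|^p)^{1/p}$.

For $w\ge0$ and $\mathcal DF(t)=\int_0^tU(t-t')F(t')\,dt'$, the relevant estimates are
$$\|U(t)f\|_{L^2(w)}\le C[w]^{1/2}\|f\|_{\dot H^s},\tag{1.2}$$
$$\|\mathcal DF\|_{L^2(w)}\le C[w]\,\|F\|_{L^2(w^{-1})}\qquad(s=0).\tag{1.3}$$
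Functions in $L^2(w^{-1})$ are understood to vanish where $w=0$.

### Previous results

Koh and Seo [KS1] proved (1.2), (1.3) and small-potential well-posedness of (1.1) for the class $\mathfrak L^{\alpha,\beta,p}$. They assumed $s=0$, $a>(n+2)/2$, $1<p<2$ and $\sigma\ge1+n/2$.

To our knowledge, the best later result for general data is in [KS3]. It treats the parabolic class under the condition
$$p>\frac{n+2a-2}{4s+2a-2},\qquad\text{that is,}\qquad \sigma>1+\frac n{2p}.\tag{1.4}$$
This improves on Barceló, Bennett, Carbery, Ruiz and Vilela [BBCRV]. It also matches the range of the weighted restriction theorem of Ruiz and Vega [RV1].

For $a=2$ and the parabolic class, [KS3] shows that $\sigma\ge\sigma_0$ is necessary, where
$$\sigma_0=\min\Big\{2,\ 1+\frac n{2p}\Big\}.$$
So in that case (1.4) is sharp, apart from the endpoint, when $p\ge n/2$. In the remarks after their Proposition 1.3, Koh and Seo conjecture that (1.4) also gives the boundary for $p<n/2$. Larger ranges were known for radial data [KS2].

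### New results

Call $(\sigma,p)$ **admissible** if at least one of the following holds.

**(A)** $\sigma\ge1+\dfrac n{2p}$.

**(B)** $\sigma\ge2$ and $p>p_n^*:=\dfrac{n^2+n+2}{2n+4}$.

**(C)** $\sigma>2$, $\sigma p>\dfrac{n+2}2$, and for some integer $2\le k\le n+1$ the number $\rho=\dfrac{2(p-1)}{2\sigma p-n-2}$ satisfies
$$\rho<1+\frac{k-1}n,\qquad (k-\sigma p)_+(\rho-1)<(\sigma-2)p .$$

**Theorem 1.** *If $(\sigma,p)$ is admissible, then (1.2) holds, and (1.3) holds when $s=0$. If $\sigma<\sigma_0$, then (1.2) fails, even with $\|w\|_{\mathfrak L^{\alpha,\beta,p}}$ in place of $[w]$.*

**Theorem 2.** *Let $\alpha+a\beta=a$, let $(\sigma,p)$ be admissible, and let $[V]$ be sufficiently small. For $u_0\in L^2$ and $F\in L^2(|V|^{-1})$, problem (1.1) has a unique mild solution $u\in L^2(|V|)$. It belongs to $C_tL^2_x$, and*
$$\|u\|_{L^2(|V|)}\le C[V]^{1/2}\|u_0\|_2+C[V]\,\|F\|_{L^2(|V|^{-1})},\tag{1.5}$$
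$$\sup_t\|u(t)\|_2\le C\|u_0\|_2+C[V]^{1/2}\|F\|_{L^2(|V|^{-1})}.\tag{1.6}$$
*If instead $\sigma<\sigma_0$, then (1.5) cannot hold uniformly for small $V$, even with the norm of $\mathfrak L^{\alpha,\beta,p}$ in place of $[V]$.*

These theorems have the following consequences.

**1. The exact range.** For $p>p_n^*$, the estimates hold if and only if $\sigma\ge\sigma_0$. For $n=1,2$ this covers every $p>1$.

**2. The range up to one endpoint.** Put
$$p_n=\min_{2\le k\le n+1}\max\Big\{\frac k2,\ \frac{(n+2)(n+k-1)-2n}{2n+4k-4}\Big\}.$$
If $p\ge p_n$, some $k\le2p$ satisfies $2n(p-1)\le(n+k-1)(4p-n-2)$. Then (C) holds for every $\sigma>2$. So the estimates hold for $\sigma>\sigma_0$ and fail for $\sigma<\sigma_0$.

| $n$ | 3 | 4 | 5 | 6 | large |
|---|---|---|---|---|---|
| previous threshold for sharpness | $3/2$ | $2$ | $5/2$ | $3$ | $n/2$ |
| $p_n^*$ (with endpoint) | $7/5$ | $11/6$ | $16/7$ | $11/4$ | $(n-1)/2+o(1)$ |
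| $p_n$ (up to endpoint) | $7/5$ | $7/4$ | $23/11$ | $5/2$ | $n/\sqrt8+O(1)$ |

**3. The conjecture of [KS3] is false for every $n\ge3$.** If $1<p<n/2$ and $\sigma=1+n/(2p)$, then $\sigma>2$ and $\rho=1$. So (C) holds in a neighbourhood of every such point.

The gain also occurs for higher orders. For $a=4$, $s=0$ and the parabolic class in dimensions $4,5,6$, condition (1.4) requires $p>\frac53,\frac{11}6,2$ respectively. Condition (C) with $k=n-1$ requires only $p>\frac85,\frac{47}{27},\frac{32}{17}$.

**4. The classical Schrödinger equation.** Taking $a=\alpha=2$ and $\beta=0$ in (B) gives well-posedness for small $V\in L^\infty_t\mathcal L^{2,p}_x$, where $n\ge3$ and $p_n^*<p\le n/2$. The case $p=n/2$ is the Keel–Tao endpoint [KT]. Ruiz and Vega [RV2] allow $p>(n-1)/2$, but need $\sup_t|V|\in\mathcal L^{2,p}$. Our condition lets the singularities of $V$ move arbitrarily in time.

We also improve the range $p>(N-1)/2$ in the resolvent estimate of Chanillo–Sawyer [CS] and Chiarenza–Ruiz [ChR].

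**Corollary 3.** *Let $N\ge4$ and $\frac{N^2-N+2}{2N+2}<p\le \frac N2$. Uniformly in $\zeta\in\mathbb C\setminus[0,\infty)$,*
$$\|w^{1/2}(-\Delta-\zeta)^{-1}w^{1/2}\|_{L^2(\mathbb R^N)\to L^2(\mathbb R^N)}\le C\|w\|_{\mathcal L^{2,p}} .$$

We do not determine the full range for $p<p_n$, or the endpoint $\sigma=2$ for $p\le p_n^*$.

### Method

Section 4 uses the broad–narrow method of Bourgain–Guth [BG] and Guth [G], in a weighted form modelled on Du–Zhang [DZ]. At every step of the induction we use the dispersive estimate, as in Mattila [M], to localize to a scale determined by the Morrey constant. This allows a lower order $k$ of broadness, for which the narrow step loses nothing.

Section 5 reaches $\sigma=2$. It combines a global weighted bilinear estimate with the Whitney decomposition of Tao–Vargas–Vega [TVV]. The summation in Section 6 follows the idea of [KT], and the summation over frequencies follows [KS1].

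## 2. Reduction to a local theorem

Write $N=n+1$, $z=(x,t)$ and $\langle z\rangle=1+|z|$. The symbol $Q_r$ denotes any cube of side $r$ in $\mathbb R^N$. We often use the following form of Schur's test, which follows from Cauchy–Schwarz. The operator with kernel $w(z)^{1/2}\mathcal K(z,z')v(z')^{1/2}$ has norm at most
$$\Big(\sup_{z'}\int|\mathcal K(z,z')|w(z)\,dz\Big)^{1/2}\Big(\sup_z\int|\mathcal K(z,z')|v(z')\,dz'\Big)^{1/2}.\tag{2.1}$$

**Theorem 4.** *Let $(\sigma,p)$ be admissible, with $\sigma p\le N$. Let $\chi\in C_c^\infty(\mathbb R^n)$, and let $\phi$ be real and smooth with definite Hessian near $\operatorname{supp}\chi$. Put*
$$\mathcal K_+(z)=1_{t>0}\int e^{i(x\cdot\xi+t\phi(\xi))}\chi(\xi)\,d\xi .$$
*If $W\ge0$ and $\int_{Q_r}W^p\le r^{N-\sigma p}$ for all cubes with $r\ge1$, then*
$$\|\mathcal K_+*F\|_{L^2(W)}\le C\|F\|_{L^2(W^{-1})},$$
*with $C$ independent of $W$.*

Sections 3–6 prove this theorem. We first deduce the results above.

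**Proof of Theorem 1.** Fix $1<p_1<p$. Let $w_*=(M_xw^{p_1})^{1/p_1}\ge w$, where $M_x$ is the Hardy–Littlewood maximal operator in $x$. For $x$ in a cube $Q\subset\mathbb R^n$,
$$w_*(x,t)\le(w1_{3Q})_*(x,t)+C\sum_{j\ge1}\Big(\frac1{|2^jQ|}\int_{2^jQ}w(y,t)^p\,dy\Big)^{1/p}.$$
Take $L^p$ averages over $Q\times I$. The maximal theorem gives $[w_*]\lesssim\sum_{j\ge0}2^{-j\alpha}[w]\lesssim[w]$.

By [CoR], for almost every $t$ the function $w_*(\cdot,t)$ is either zero or an $A_1$ weight with a uniform constant. Times of the first kind contribute nothing. Replacing $w$ by $w_*$, we may therefore use the weighted Littlewood–Paley theorem [Ku]:
$$\|g\|^2_{L^2(v)}\sim\sum_j\|P_jg\|^2_{L^2(v)},\qquad v=w(\cdot,t)^{\pm1},\quad g\in L^2.\tag{2.2}$$
Here $P_j$ are the usual smooth projections to $|\xi|\sim2^j$.

The weight $W(x,t)=w(2^{-j}x,2^{-ja}t)$ has $[W]=2^{j(\alpha+a\beta)}[w]$. For $r\ge1$ we may take $l=r$ in the definition of $[W]$, which gives $\int_{Q_r}W^p\le[W]^pr^{N-\sigma p}$. Also, $|\xi|^a$ has positive definite Hessian away from $0$.

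Let $\mathcal RF=\int_{-\infty}^tU(t-t')F(t')\,dt'$. Theorem 4 and scaling give
$$\|\mathcal RP_jF\|_{L^2(w)}\lesssim2^{2js}[w]\,\|F\|_{L^2(w^{-1})}.\tag{2.3}$$
The same bound holds with $P_j^2$ in place of $P_j$, and for the adjoints. The $TT^*$ operator of $U(t)P_j$ is $(\mathcal R+\mathcal R^*)P_j^2$, so
$$\|U(t)P_jf\|_{L^2(w)}\lesssim2^{js}[w]^{1/2}\|f\|_2 .$$
Write $P_j=P_j(P_{j-1}+P_j+P_{j+1})$ and sum using (2.2). This proves (1.2).

If $s=0$, summing (2.3) in the same way bounds $\mathcal R$ on bounded compactly supported $F$, and then on all $F$ by density. This gives (1.3), because $\mathcal D=1_{t>0}\mathcal R1_{t>0}-1_{t<0}\mathcal R^*1_{t<0}$.

For necessity we use the Knapp example. Let $\hat f$ be the indicator of $B(e_1,cR^{-1/2})$, with $R$ large, and let
$$T=\{|t|\le R,\ |x+ate_1|\le R^{1/2}\}.$$
Then $\int_T|U(t)f|^2\gtrsim R\|f\|^2_{\dot H^s}$. For all $r,l>0$,
$$|T\cap(Q\times I)|\lesssim\min(r,R^{1/2})^n\min\{l,\,R,\,\max(r,R^{1/2})\}.$$
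Insert this bound into the norm. Since $0\le\beta p\le1$, the supremum in $l$ is attained at $l=\min\{R,\max(r,R^{1/2})\}$. Since $0<\alpha p\le n$, the supremum in $r$ is then attained at $R^{1/2}$ or at $R$. Hence
$$\|1_T\|_{\mathfrak L^{\alpha,\beta,p}}\lesssim R^{\sigma/2}+R^{\sigma-n/(2p)}.$$
This is $o(R)$ when $\sigma<\sigma_0$. ∎

**Proof of Theorem 2.** A mild solution is a solution of $u=U(t)u_0-i\mathcal D(F-Vu)$. By (1.3), the map $u\mapsto\mathcal D(Vu)$ has norm at most $C[V]\le\frac12$ on $L^2(|V|)$. This gives existence, uniqueness and (1.5).

For every interval $I$, the dual of (1.2) gives
$$\Big\|\int_IU(-t)G(t)\,dt\Big\|_2\lesssim[V]^{1/2}\|1_IG\|_{L^2(|V|^{-1})}.$$
Taking $G=F-Vu$ gives continuity and (1.6).

For the last assertion, take $f$ and $T$ as above, and put $V=\epsilon1_T/\|1_T\|_{\mathfrak L^{\alpha,\beta,p}}$. The function $u=U(t)f$ solves (1.1) with $F=Vu$. For fixed small $\epsilon$, the last term of (1.5) can be absorbed into the left side. What remains is the estimate just disproved. ∎

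**Proof of Corollary 3.** For $\operatorname{Im}\omega\ge0$, the kernel of $(-\Delta-\omega^2)^{-1}$ is $O(|z|^{2-N}(1+|\omega||z|)^{(N-3)/2})$. Test against bounded compactly supported functions. By Phragmén–Lindelöf, scaling and conjugation, it suffices to treat the multiplier $(|\xi|^2-1-i0)^{-1}$.

The part away from the unit sphere has kernel $O(|z|^{2-N})$. It is controlled by the Fefferman–Phong inequality $\|w^{1/2}(-\Delta)^{-1}w^{1/2}\|\lesssim\|w\|_{\mathcal L^{2,p}}$, valid for $p>1$ [F].

After rotations, the rest is a finite sum of multipliers $\psi(\xi)(\xi_N-\phi(\xi')-i0)^{-1}$. Here $\phi=\sqrt{1-|\xi'|^2}$ and $\psi$ is a cutoff near $e_N$. Inverting the Fourier transform first in $\xi_N$ shows that the kernel is $c\,\mathcal K_++O(\langle z\rangle^{-2N})$, with $\chi(\xi')=\psi(\xi',\phi(\xi'))$. Apply Theorem 4, case (B), to the first term and (2.1) to the second. ∎

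## 3. Notation and tools

### Exponents

The hypothesis on $W$ weakens as $\sigma$ decreases. We may therefore assume $\sigma=1+n/(2p)$ in case (A) and $\sigma=2$ in case (B). Put
$$D=\sigma p,\qquad d=N-D,\qquad\rho=\frac{p-1}{n/2-d}.$$
In all cases $0\le d<n/2$, and
$$p+d\rho=1+n\rho/2.\tag{3.1}$$
The three cases now read as follows.

- (A): $\rho=1$.
- (B): $D=2p$ and $\rho<1+1/n$.
- (C): $D>2p$, $\ \rho<1+(k-1)/n$, and $(k-D)_+(\rho-1)<D-2p$.

### Phases

Let $\Omega=B(0,c_0)\subset\mathbb R^n$. Let $\mathcal E$ be the class of smooth real $\phi$ on $\mathbb R^n$ with $\phi(0)=0$, $\nabla\phi(0)=0$ and $\|\nabla^2\phi-I\|_{C^{N_0}(\mathbb R^n)}\le\epsilon_0$. The constants $c_0,\epsilon_0$ are small and $N_0$ is large. They are chosen so that the results quoted below hold uniformly on $\mathcal E$ for the finitely many exponents that we use. These exponents depend only on $n,p,\sigma$.

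In Theorem 4 we may assume $\phi\in\mathcal E$ and $\operatorname{supp}\chi\subset\Omega$. To see this, conjugate if the Hessian is negative and take a fine partition of unity. Then rescale each piece affinely and cut off the Taylor remainder of the phase. The resulting linear changes of $z$ preserve $\{t>0\}$, and they affect the hypothesis on $W$ only by constants.

Write $Ef(z)=E_\phi f(z)=\int e^{i(x\cdot\xi+t\phi(\xi))}f(\xi)\,d\xi$. We use the following known results, in which $f,f_1,f_2$ are supported in $2\Omega$.

**(T1) Classical estimates** [St]. We have $\|Ef(\cdot,t)\|_2=c\|f\|_2$ and $\|Ef\|_{2(n+2)/n}\lesssim\|f\|_2$. If $\psi$ has bounded support and bounded derivatives, then $|E\psi(z)|\lesssim\langle z\rangle^{-n/2}$. Moreover, $|E\psi(z)|\lesssim\langle z\rangle^{-2N}$ for $|x|\ge C|t|$.

**(T2) Bilinear restriction** ([T], including §9; see also [L]). If the supports of $f_1,f_2$ are at distance at least $c_1>0$, and $r>\frac{n+3}{n+1}$, then
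$$\|Ef_1Ef_2\|_r\lesssim_{c_1,r}\|f_1\|_2\|f_2\|_2 .$$

For large $K$, cover $2\Omega$ by boundedly overlapping balls $\tau$ of radius $1/K$, called caps. Write $f=\sum f_\tau$, where the $f_\tau$ have disjoint supports contained in the caps. Say that $\tau$ is *near* a subspace $\Pi\subset\mathbb R^N$ if, for some $\xi\in\tau$, the vector $(-\nabla\phi(\xi),1)$ makes an angle at most $1/K$ with $\Pi$.

**(T3) The $k$-broad estimate** [GHI, §1.5]. Let $2\le k\le N$, $\kappa=(N+k)/2$ and $\varepsilon>0$. There is an integer $J$, independent of $K$ and $R$, with the following property. Let $\mathcal B$ be a boundedly overlapping family of balls of radius $K^2$ inside a ball of radius $R$. One can assign to each $B\in\mathcal B$ subspaces $\Pi_{B,1},\dots,\Pi_{B,J}$ of dimension $k-1$ such that
$$\Big(\sum_{B\in\mathcal B}\ \max_{\tau\text{ near no }\Pi_{B,j}}\|Ef_\tau\|_{L^{2\kappa'}(B)}^{2\kappa'}\Big)^{1/(2\kappa')}\le C_{\varepsilon,K}R^\varepsilon\|f\|_2 .$$
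Here $2\kappa'=2(N+k)/(N+k-2)$.

**(T4) Decoupling** [BD]. Let $m\ge1$. Let $\varphi$ have bounded $C^3$ norm and Hessian close to $I$ on the unit ball of $\mathbb R^m$. Suppose the functions $g_j$ on $\mathbb R^{m+1}$ have Fourier supports in the $O(K^{-2})$-neighbourhoods of the graph of $\varphi$ over boundedly overlapping $K^{-1}$-balls. For $2\le r\le2(m+2)/m$ and $\eta>0$,
$$\Big\|\sum_j g_j\Big\|_r^2\lesssim_\eta K^\eta\sum_j\|g_j\|_r^2 .$$

### Weights

Let $\mathcal W_L(\gamma)$ be the set of $w$ with $0\le w\le1$ and $\int_{Q_r}w\le\gamma r^d$ for all cubes with $r\ge L$. Put $\mathcal W=\mathcal W_1$. Note that $\mathcal W_L(\gamma)\subset\mathcal W(L^d\gamma)$ for $L\ge1$.

Set $T_wf=w^{1/2}Ef$. We write $\|T_w\|$ for its $L^2\to L^2$ norm on functions supported in $2\Omega$. Identifying a function $\psi$ with multiplication by $\psi$, the operator $T_w\psi T_v^*$ has kernel $w(z)^{1/2}E\psi(z-z')v(z')^{1/2}$.

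**Lemma 5 (rescaling).** *Let $0<\theta\le1$, $|\xi_0|\lesssim1$, $w\in\mathcal W_L(\gamma)$ and $\tilde f(\xi)=\theta^{n/2}f(\xi_0+\theta\xi)$. Put*
$$S(x,t)=(\theta(x+t\nabla\phi(\xi_0)),\theta^2t),\qquad \tilde w=w\circ S^{-1}.$$
*Then $\tilde w\in\mathcal W_L(C\theta^D\gamma)$, with $C$ independent of $L$. Moreover, for some $\tilde\phi\in\mathcal E$,*
$$\int E_\phi f_1\,\overline{E_\phi f_2}\,w=\theta^{-2}\int E_{\tilde\phi}\tilde f_1\,\overline{E_{\tilde\phi}\tilde f_2}\,\tilde w .$$

*Proof.* Take $\tilde\phi(\xi)=\theta^{-2}(\phi(\xi_0+\theta\xi)-\phi(\xi_0)-\theta\xi\cdot\nabla\phi(\xi_0))$. Then $E_\phi f=\theta^{n/2}(E_{\tilde\phi}\tilde f)\circ S$, up to a unimodular factor independent of $f$. Also $\det S=\theta^{n+2}$. This gives the identity.

The set $S^{-1}Q_r$ is covered by $O(\theta^{-1})$ cubes of side $r/\theta$. So for $r\ge L$,
$$\int_{Q_r}\tilde w\lesssim\theta^{n+1}\gamma(r/\theta)^d=\theta^D\gamma r^d.\qquad∎$$

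A *$\theta$-bump* is a function $\psi_0((\xi-\xi_0)/\theta)$, where $|\xi_0|\lesssim1$ and $\psi_0$ has bounded support and bounded derivatives.

**Lemma 6 (distant interactions).** *Let $\psi$ be a $\theta$-bump, $w\in\mathcal W(\gamma_1)$, $v\in\mathcal W(\gamma_2)$ and $R\ge0$. Restrict the kernel of $T_w\psi T_v^*$ to any measurable subset of $\{|z-z'|\ge R\}$. The resulting operator has norm*
$$\lesssim\theta^{D-2}(\gamma_1\gamma_2)^{1/2}(1+R\theta^2)^{d-n/2}.$$
*In particular, $\|T_w\|^2\lesssim\gamma_1$.*

*Proof.* We have $|E\psi(z)|\lesssim\theta^n\langle Sz\rangle^{-n/2}$ and $|Sz|\gtrsim\theta^2|z|$. Hence
$$\int_{|z-z'|\ge R}|E\psi(z-z')|w(z)\,dz\lesssim\theta^{-2}\int_{|y|\gtrsim R\theta^2}\langle y\rangle^{-n/2}\tilde w(y+Sz')\,dy .$$
Sum over dyadic annuli, using Lemma 5 and $d<n/2$. The result is $\lesssim\theta^{D-2}\gamma_1(1+R\theta^2)^{d-n/2}$. Treat $v$ in the same way and apply (2.1). ∎

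The next lemma is the usual narrow decoupling inequality (compare [G, §9]).

**Lemma 7.** *Let $2\le k\le N$ and $q>k/2$. Let $\mathcal T$ be a set of caps near a subspace $\Pi$ of dimension $k-1$. For every ball $B$ of radius $K^2$ and every $\eta>0$,*
$$\Big\|\sum_{\tau\in\mathcal T}Ef_\tau\Big\|^2_{L^{2q'}(B)}\lesssim_\eta K^\eta\sum_{\tau\in\mathcal T}\sum_{y\in\mathbb Z^N}\langle y\rangle^{-2N}\|Ef_\tau\|^2_{L^{2q'}(B+K^2y)} .$$

*Proof.* Let $m=k-2$ and assume $\mathcal T\ne\emptyset$. After a rotation in $x$,
$$\Pi=\{(x',-ty_0,t):x'\in\mathbb R^m,\ t\in\mathbb R\},\qquad y_0\in\mathbb R^{n-m},\quad|y_0|\lesssim1 .$$
Write $\xi=(\xi',\xi'')$ accordingly. On the caps of $\mathcal T$ we have $|\nabla_{\xi''}\phi-y_0|\lesssim1/K$. If $m=0$, there are $O(1)$ such caps and the claim is trivial.

Otherwise define $h(\xi')$ by $\nabla_{\xi''}\phi(\xi',h(\xi'))=y_0$, and put $\varphi(\xi')=\phi(\xi',h(\xi'))-y_0\cdot h(\xi')$. The Hessian of $\varphi$ is a Schur complement of $\nabla^2\phi$, so it equals $I+O(\epsilon_0)$. On the caps of $\mathcal T$,
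$$|\xi''-h(\xi')|\lesssim K^{-1},\qquad|\phi(\xi)-y_0\cdot\xi''-\varphi(\xi')|\lesssim K^{-2}.$$
The first bound shows that the projections of these caps to $\mathbb R^m$ have bounded overlap.

Let $\omega_B$ be a Schwartz function adapted to $B$, with $|\omega_B|\ge1$ on $B$ and Fourier support in $B(0,K^{-2})$. By the second bound, (T4) applies to the restrictions of $\omega_BEf_\tau$ to each translate of $\Pi$. The exponent is allowed because $2q'<2(m+2)/m$. Integrate over the translates using Minkowski's inequality, and use the rapid decay of $\omega_B$. ∎

## 4. The estimate for a single weight

**Proposition 8.** *In case (C), $\|T_w\|^2\lesssim\gamma^{1/p}$ for all $\gamma>0$, $w\in\mathcal W(\gamma)$ and $\phi\in\mathcal E$.*

*Proof.* **Choice of parameters.** Let $\kappa=(N+k)/2$. By (3.1), the condition $\rho<1+(k-1)/n$ says that $p+d\rho<\kappa$.

For $\nu>0$ put $b=(1-p\nu)/\rho$. At $\nu=\min(1/p,2/k)$ we have $\nu>1/\kappa$. We also have $D\nu+2b>2$, as the following cases show.

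- If $k\le2p$, this is the inequality $D>2p$.
- If $2p<k\le D$, then $D\nu\ge2$ and $b>0$.
- If $k>D$, it is equivalent to $(k-D)\rho<k-2p$, which is the last condition in (C).

Fix $\nu$ slightly smaller than $\min(1/p,2/k)$, so that both inequalities persist and $b>0$. Then choose $q\in(k/2,1/\nu)$ close to $1/\nu$, and small $\eta,\varepsilon>0$, such that
$$e:=\eta+2-D\nu-2b+2N(1-q\nu)<0,\qquad 2\varepsilon\rho+\frac{p+d\rho}\kappa\le1.\tag{4.1}$$

Let $K$ be a large constant. Constants depending on $K$ are written $C_K$, and all other constants are independent of $K$.

Fix $R_*<\infty$. Let $\Gamma$ be the least constant such that
$$\int|E_\phi f|^2w\le\Gamma\gamma^\nu R^b\|f\|_2^2\tag{4.2}$$
whenever $\phi\in\mathcal E$, $\operatorname{supp}f\subset\Omega$, $\gamma>0$, $1\le R\le R_*$, and $w\in\mathcal W_{K^2}(\gamma)$ is supported in a slab $\mathbb R^n\times I$ with $|I|\le R$.

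By Plancherel and Lemma 6, the left side is at most $\min(CR,C_K\gamma)\|f\|_2^2$. Hence $\Gamma<\infty$. For $\gamma\le1$, this bound already gives the proposition, and it gives (4.2) with constant $C_K$.

Now let $\gamma\ge1$ and put
$$R_0=\gamma^{\rho/p},\qquad R_1=\min(R,R_0).$$
These satisfy
$$\gamma R_0^{d-n/2}=\gamma^{1/p}=\gamma^\nu R_0^b .\tag{4.3}$$
We claim that, for $f$ and $w$ as in (4.2),
$$\int|Ef|^2w\le(C_K+CK^e\Gamma)\,\gamma^\nu R_1^b\|f\|_2^2 .\tag{4.4}$$

Assume the claim, and fix $K$ with $CK^e\le\frac12$. Then $\Gamma\le2C_K$, independently of $R_*$. By (4.3), the right side of (4.4) is at most $2C_K\gamma^{1/p}\|f\|_2^2$. Letting $R=R_*\to\infty$ removes the slab restriction by monotone convergence. Finally, cover $2\Omega$ by translates of $\Omega$ and use Lemma 5 with $\theta=1$. This gives the proposition, so it remains to prove (4.4).

**Step 1: localization.** Let $0\le\chi_0\le1$ be a bump supported in $2\Omega$ and equal to $1$ on $\Omega$. Let $M=T_w\chi_0^2T_w^*$. Tile $\mathbb R^N$ by cubes $Q$ of side $C_1R_1$, with $C_1$ large, and write
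$$M=M'+M'',\qquad M'=\sum_Q1_{3Q}M1_Q .$$
Then $\|M'\|\lesssim\sup_Q\|T_{w1_Q}\|^2$. The kernel of $M''$ is supported in $|z-z'|\ge C_1R_1$.

If $R_1=R_0$, Lemma 6 and (4.3) give $\|M''\|\le C_K\gamma^\nu R_1^b$. If $R_1=R$, then $|t-t'|\le R$ on the support of the kernel. The rapid decay in (T1) then gives $\|M''\|\lesssim1$.

It therefore suffices to prove (4.4) for $w$ supported in one cube $Q$, and $f$ supported in $2\Omega$ with $\|f\|_2=1$. We may assume $R_1\ge K^2$, since otherwise Plancherel gives the bound $C_K$.

Cover $Q$ by boundedly overlapping balls $B$ of radius $K^2$ and apply (T3). On each $B$, split $Ef=\sum Ef_\tau$ into $J+1$ sums. The *broad* sum consists of the caps near no $\Pi_{B,j}$. Each of the $J$ *narrow* sums consists of caps near a single $\Pi_{B,j}$.

**Step 2: the broad sums.** Use Hölder's inequality, $w\le1$, $\int w\lesssim\gamma R_1^d$ and (T3). The broad sums contribute at most
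$$C_KR_1^{2\varepsilon}(\gamma R_1^d)^{1/\kappa}\le C_K\gamma^\nu R_1^b .$$
The last inequality holds at $R_1=1$ because $\nu>1/\kappa$. It holds at $R_1=R_0$ by (4.1) and (4.3). Both sides are monomials in $R_1$, so it holds in between.

**Step 3: the narrow sums.** Write $w(B)=\int_Bw$. By Hölder's inequality and Lemma 7, the narrow sums contribute at most
$$CK^\eta\sum_\tau\sum_y\langle y\rangle^{-2N}\sum_Bw(B)^{1/q}\|Ef_\tau\|^2_{L^{2q'}(B+K^2y)}.\tag{4.5}$$
Translating $Ef_\tau$ amounts to modulating $f_\tau$. So it suffices to estimate
$$\Sigma=\sum_Bw(B)^{1/q}\|Eg\|^2_{L^{2q'}(B)}$$
for an arbitrary $g$ supported in $\tau\cap2\Omega$.

By duality, $\Sigma=\int|Eg|^2H$ with $H=\sum_Bw(B)^{1/q}h_B$. Here $h_B\ge0$ is supported in $B$ and $\|h_B\|_q=1$. Bounded overlap gives
$$\int_{Q_r}H^q\lesssim\gamma r^d\quad(r\ge K^2),\qquad\int_{Q_1}H\lesssim K^{2N}.$$

Let $\zeta$ be the indicator of the unit cube centred at $0$. Since $c_0$ is small, $\hat\zeta\ge\frac12$ on the graph of $\phi$ over $2\Omega$. Hence $Eg=\zeta*Eg_1$, where $g_1$ has the same support as $g$ and $\|g_1\|_2\le2\|g\|_2$. By Cauchy–Schwarz,
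$$\Sigma\le\int|Eg_1|^2(H*\zeta)=\int_0^{CK^{2N}}\int_{Y_u}|Eg_1|^2\,dz\,du,\qquad Y_u=\{H*\zeta>u\}.$$

By Jensen's and Chebyshev's inequalities, $1_{Y_u}\in\mathcal W_{K^2}(C\gamma u^{-q})$. Also, $Y_u$ lies in a cube of side $CR_1$.

Apply Lemma 5 with $\theta=(c_0K)^{-1}$, which takes $\tau$ to $\Omega$. The new weight belongs to $\mathcal W_{K^2}(C\gamma u^{-q}K^{-D})$. It is supported in a slab of thickness $CR_1\theta^2$, and this number lies in $[1,R_*]$ when $K$ is large. So (4.2) gives
$$\int_{Y_u}|Eg_1|^2\lesssim K^2\,\Gamma\,(\gamma u^{-q}K^{-D})^\nu(R_1K^{-2})^b\|g\|_2^2 .$$
Since $q\nu<1$, integration in $u$ yields
$$\Sigma\lesssim K^{2-D\nu-2b+2N(1-q\nu)}\,\Gamma\gamma^\nu R_1^b\|g\|_2^2 .$$
As $\sum\|f_\tau\|_2^2=1$, (4.5) is at most $CK^e\Gamma\gamma^\nu R_1^b$. This proves (4.4). ∎

## 5. The endpoint $\sigma=2$

In this section we are in case (B), so $D=2p$ and $\rho<1+1/n$.

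**Lemma 9 (a global bilinear gain).** *There is $\delta_0>0$ with the following property. Let $\lambda\ge1$ and $w\in\mathcal W(\lambda^p)$. If $f_1,f_2$ have supports in $\Omega$ at distance at least $c_1$, then*
$$\Big|\int Ef_1\overline{Ef_2}\,w\Big|\lesssim_{c_1}\lambda^{1-2\delta_0}\|f_1\|_2\|f_2\|_2 .$$

*Proof.* By (3.1), $p+d\rho<(n+3)/2$. Choose $\kappa_1$ strictly between these two numbers. Let $R=\lambda^{\rho_1}$, with $\rho_1$ slightly larger than $\rho$. Then, for some $\delta_1>0$,
$$\lambda^pR^{d-n/2}+(\lambda^pR^d)^{1/\kappa_1}\lesssim\lambda^{1-\delta_1}.\tag{5.1}$$

Keep $d$ fixed and replace $p$ by any $p_-\in(1,p)$. The new exponents satisfy (C) with $k=2$. Taking $p_-$ close to $p$ in Proposition 8, we get
$$\|T_w\|^2\lesssim \Lambda:=\lambda^{1+\delta_1/4}.$$

Choose real bumps $\chi_i$ supported in $2\Omega$, equal to $1$ on $\operatorname{supp}f_i$, and with supports at distance at least $c_1/2$. Put
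$$T_i=T_w\chi_i,\qquad M_i=T_iT_i^*,\qquad Z=T_2^*T_1 .$$
We must bound $\|Z\|$. We have
$$\|Z\|^3=\|ZZ^*Z\|=\|T_2^*M_1M_2T_1\|\lesssim\Lambda\|M_1M_2\|.\tag{5.2}$$

Tile $\mathbb R^N$ by cubes $Q$ of side $R$, and let
$$M_i'=\sum_Q1_{3Q}M_i1_Q=\sum_Q1_QM_i1_{3Q}.$$
Then $\|M_i'\|\lesssim\Lambda$, and Lemma 6 gives $\|M_i-M_i'\|\lesssim\lambda^pR^{d-n/2}$. Moreover,
$$M_1'M_2'=\sum_Q1_{3Q}T_1\,(T_1^*1_QT_2)\,T_2^*1_{3Q}.$$
Since $\kappa_1'>\frac{n+3}{n+1}$, Hölder's inequality and (T2) give $\|T_1^*1_QT_2\|\lesssim(\lambda^pR^d)^{1/\kappa_1}$.

The cubes $3Q$ have bounded overlap. So these bounds and (5.1) give $\|M_1M_2\|\lesssim\Lambda\lambda^{1-\delta_1}$. By (5.2), $\|Z\|^3\lesssim\lambda^{3-\delta_1/2}$. Take $\delta_0=\delta_1/12$. ∎

For dyadic $\theta\le1$, let $\tau$ now range over the dyadic cubes of side $\theta$ in $\mathbb R^n$. Let $\{\psi_\tau\}$ be a partition of unity by translates of one nonnegative $\theta$-bump, with $\operatorname{supp}\psi_\tau\subset\frac32\tau$. For $f$ supported in $\Omega$, define the $\ell^2(L^2)$-valued operator
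$$\mathbf T_wf=(T_w(\psi_\tau f))_\tau .$$
Call two cubes *adjacent* if their closures meet.

**Lemma 10 (approximate diagonalization).** *Let $\lambda\ge1$ and $w\in\mathcal W(\lambda^p)$. If $\lambda\theta^2\ge1$ and $\operatorname{supp}f\subset\Omega$, then*
$$\|T_wf\|\lesssim\|\mathbf T_wf\|+\lambda^{1/2}(\lambda\theta^2)^{-\delta_0}\|f\|_2 .\tag{5.3}$$
*Moreover, $\|\mathbf T_w\|^2\le\|T_w\|^2\lesssim\lambda$.*

*Proof.* Expand
$$\|T_wf\|^2=\sum_{\tau,\tau'}\langle T_w\psi_\tau f,T_w\psi_{\tau'}f\rangle .$$
Adjacent pairs contribute $O(\|\mathbf T_wf\|^2)$. Every other pair has a unique pair of dyadic ancestors $\tau_1,\tau_2$, of a common side $\vartheta\ge\theta$, which are not adjacent but have adjacent parents. Group the terms accordingly, and write $f_{\tau_i}=\sum_{\tau\subset\tau_i}\psi_\tau f$.

The supports of $f_{\tau_1}$ and $f_{\tau_2}$ are at distance at least $\vartheta/2$, and their union has diameter $O(\vartheta)$. In particular, only $\vartheta\lesssim1$ occurs. Apply Lemma 5 at scale $\min(1,C\vartheta/c_0)$, making no change if this number is $1$. The new supports lie in $\Omega$ at distance $\gtrsim1$, and the new weight lies in $\mathcal W(C(\lambda\vartheta^2)^p)$. Lemma 9 gives
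$$|\langle T_wf_{\tau_1},T_wf_{\tau_2}\rangle|\lesssim\lambda(\lambda\vartheta^2)^{-2\delta_0}\|f_{\tau_1}\|_2\|f_{\tau_2}\|_2 .$$
Each $\tau_1$ has $O(1)$ partners, and $\sum_{\tau_1}\|f_{\tau_1}\|_2^2\le\|f\|_2^2$ at each scale. Summing over the pairs, and then over $\vartheta\ge\theta$, proves (5.3).

Now choose $\theta$ with $1\le\lambda\theta^2<4$. Lemma 6 with $R=0$ gives $\|T_w\psi_\tau\|^2\lesssim\theta^{2p-2}\lambda^p\lesssim\lambda$. The supports of the $\psi_\tau$ have bounded overlap, so (5.3) yields $\|T_wf\|^2\lesssim\lambda\|f\|_2^2$. This extends from $\Omega$ to $2\Omega$ as before.

Finally, $\|\mathbf T_w\|\le\|T_w\|$ for every $\theta$, because $\sum\psi_\tau^2\le1$. ∎

## 6. Proof of Theorem 4

The following two-weight estimate lets us sum over the levels of $W$ and over all distances without loss. Recall that $\operatorname{supp}\chi\subset\Omega$.

**Proposition 11.** *In each of the cases (A), (B), (C) there is $\delta>0$ with the following property. Let $\lambda,\mu,R\ge1$. Let $v\in\mathcal W(\lambda^p)$ and $w\in\mathcal W(\mu^p)$ be supported in two cubes of side $R$ at distance at least $R$. Then*
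$$\mathcal N:=(\lambda\mu)^{-1/2}\|T_w\chi T_v^*\|\lesssim\Theta^{-\delta},\qquad\Theta=\frac{\max(\lambda,\mu,R)}{\min(\lambda,\mu,R)} .$$

*Proof.* By taking adjoints we may assume $\lambda\le\mu$. Lemma 6 with $\theta=1$ gives
$$\mathcal N\lesssim(\lambda\mu)^{(p-1)/2}R^{d-n/2}.\tag{6.1}$$
Plancherel gives
$$\|T_v\|^2+\|T_w\|^2\lesssim R.\tag{6.2}$$
Below, $\epsilon>0$ is small, depending only on $n,p,\sigma$.

**Case (C).** For fixed $d$, the conditions in (C) are open in $p$. Apply Proposition 8 with a slightly larger $p$. This gives $\mathcal N\lesssim\mu^{-\epsilon}$. A weighted geometric mean with (6.1) gives $\mathcal N\lesssim(\mu R)^{-\delta}\le\Theta^{-\delta}$.

**Case (A).** Here $p+d=(n+2)/2$. Put $u=\lambda/R$ and $u'=\mu/R$. By (6.1) and (6.2),
$$\mathcal N\lesssim\min\{(uu')^{(p-1)/2},(uu')^{-1/2}\}.$$
This suffices if $|\log(uu')|\ge\epsilon\log\Theta$.

Otherwise $u<1<u'$, so $\Theta=u'/u$ and $u^2\le\Theta^{\epsilon-1}$. Hölder's inequality and the Stein–Tomas estimate in (T1) give
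$$\|T_v\|^2\lesssim(\lambda^pR^d)^{2/(n+2)}=Ru^{2p/(n+2)} .$$
Using (6.2) for $T_w$, we obtain
$$\mathcal N\lesssim(uu')^{-1/2}u^{p/(n+2)}\le\Theta^{\frac\epsilon2-\frac{(1-\epsilon)p}{2(n+2)}} .$$
The exponent is negative for small $\epsilon$.

**Case (B).** By Lemma 10 and (6.2), $\mathcal N\lesssim(R/\mu)^{1/2}$. So we may assume $\mu<R\Theta^\epsilon$. This forces $R>\lambda$, and therefore
$$\mu/\lambda\le\Theta,\qquad R/\lambda\ge\Theta^{1-\epsilon}.$$

Suppose that $\theta\le1$ and that $h=\lambda\theta^2$ lies in $[1,4\Theta^\epsilon]$. For every $\theta$-bump $\psi$, Lemma 6 gives
$$\begin{aligned}(\lambda\mu)^{-1/2}\|T_w\psi T_v^*\|&\lesssim h^{p-1+d-n/2}\Big(\frac\mu\lambda\Big)^{(p-1)/2}\Big(\frac R\lambda\Big)^{d-n/2}\\&\lesssim\Theta^{(p-1)\left(\epsilon+\frac12-\frac{1-\epsilon}\rho\right)}.\end{aligned}\tag{6.3}$$
Since $\rho<1+1/n\le2$, the exponent is negative for small $\epsilon$. If $\lambda\le\Theta^\epsilon$, take $\theta=1$ and $\psi=\chi$, and we are done.

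Otherwise choose a dyadic $\theta\le1$ with $\Theta^\epsilon\le\lambda\theta^2<4\Theta^\epsilon$. Apply (5.3) to $T_w$, take adjoints, and apply (5.3) to $T_v$. With the norm bounds of Lemma 10, this gives
$$\|T_w\chi T_v^*\|\lesssim\|\mathbf T_w\chi\mathbf T_v^*\|+(\lambda\mu)^{1/2}\Theta^{-\epsilon\delta_0}.$$
The operator $\mathbf T_w\chi\mathbf T_v^*$ is a matrix with entries $T_w\psi_\tau\chi\psi_{\tau'}T_v^*$. These vanish unless $\tau$ and $\tau'$ are adjacent. Its norm is therefore at most a constant times the largest norm of an entry. Each $\psi_\tau\chi\psi_{\tau'}$ is a $\theta$-bump, so (6.3) completes the proof. ∎

**Proof of Theorem 4.** The integrals of $W$ over unit cubes are bounded. So, by (2.1), any kernel of size $O(\langle z-z'\rangle^{-2N})$ satisfies the required estimate. We call such kernels negligible.

*Reduction to bounded $W$.* Let $\omega$ be a real even Schwartz function with $\hat\omega=1$ on the graph of $\phi$ over $\Omega$. Then
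$$(\mathcal K_+-\omega*\mathcal K_+*\omega)(z)=\int(\omega*\omega)(z')\,E\chi(z-z')\,(1_{t>0}-1_{t>t'})\,dz' .$$
The integrand vanishes unless $|t'|\ge|t|$. Where $|z'|\ge c|z|$, use the decay of $\omega*\omega$. Elsewhere $|x-x'|\gtrsim|z|$ and $|t-t'|\le2c|z|$, so the rapid decay in (T1) applies if $c$ is small. The difference is therefore negligible.

Let $W_1=W*|\omega|$. By Cauchy–Schwarz, convolution with $\omega$ maps $L^2(W_1)$ to $L^2(W)$. By duality, it also maps $L^2(W^{-1})$ to $L^2(W_1^{-1})$. So it suffices to prove the theorem for $W_1$.

The weight $W_1$ is bounded. By Minkowski's inequality it satisfies the same hypothesis as $W$, up to a constant. We may thus assume $W\le1$.

For $\lambda=2,4,8,\dots$ let $X_\lambda=\{1/\lambda<W\le2/\lambda\}$. By Chebyshev's inequality, $1_{X_\lambda}\in\mathcal W(\lambda^p)$.

*Decomposition of the kernel.* For dyadic $R\ge1$, let $\mathcal P_R$ be the set of pairs $(Q,Q')$ of dyadic cubes of side $R$ in $\mathbb R^N$ such that:

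- their time intervals are not adjacent but have adjacent parents;
- $Q$ is later than $Q'$;
- $\operatorname{dist}(Q,Q')\le C_2R$, where $C_2$ is a large constant.

The sets $Q\times Q'$, over all $R$, are disjoint and lie in $\{t>t'\}$. Each cube has $O(1)$ partners. Outside the union of these sets, either $t\le t'$, or $|t-t'|\le2$, or $|x-x'|\ge C|t-t'|$. So that part of the kernel $\mathcal K_+(z-z')$ is negligible by (T1).

*Summation.* Let $F,G\in L^2$. We apply Proposition 11 with $v=1_{X_\lambda\cap Q'}$ and $w=1_{X_\mu\cap Q}$. The remaining part of $\langle\mathcal K_+*(W^{1/2}F),W^{1/2}G\rangle$ is then bounded by a constant times
$$\sum_{\lambda,\mu}\sum_R\Theta^{-\delta}\sum_{(Q,Q')\in\mathcal P_R}\|F1_{X_\lambda\cap Q'}\|_2\,\|G1_{X_\mu\cap Q}\|_2 .$$
By Cauchy–Schwarz, the inner sum is $\lesssim\|F1_{X_\lambda}\|_2\|G1_{X_\mu}\|_2$. Also,
$$\sum_R\Theta^{-\delta}\lesssim\min(\lambda/\mu,\mu/\lambda)^{\delta/2}.$$
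The sets $X_\lambda$ are disjoint, so Young's inequality for sequences bounds the total by $C\|F\|_2\|G\|_2$. ∎
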